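\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}

\title{Sharp Error Bounds for the Lattice Approximation of\\
Quantum Statistical Traces at a Complex Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every locally integrable potential bounded from below, the error of the $N$-site lattice approximation of $\tr e^{-\beta H}$ is at most $3e^{5|\im\beta|/\re\beta}$ times the error of a lattice with $\lfloor N/2\rfloor$ sites at the real point $\re\beta$. As applications we obtain sharp convergence rates on the whole right half-plane for rough potentials, and the exact leading error for potentials with one Sobolev derivative. We also prove convergence for polynomially bounded observables.
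\end{abstract}

\section{Introduction}

At a complex temperature the weight in a lattice path integral oscillates, and replacing it by its modulus costs a factor exponential in the number $N$ of sites. Lukkarinen \cite{Luk} avoided this with Vitali's theorem. He proved that the lattice integrals converge to $\tr(Ae^{-\beta H})$ for $\re\beta>0$, provided that $A$ is bounded, $N$ is even, $\int e^{-tV}<\infty$ for all $t>0$, and the real-temperature lattice kernels converge almost everywhere. His proof gives no rate, and he left polynomial observables as an open problem.

The real-temperature theory is by now well developed. Its convergence theorems \cite{Hiai,NZ,NZ2}, combined with Vitali's theorem, remove the assumptions on the parity of $N$ and on the kernels. The error is $O(N^{-1})$ in operator norm if the operator sum $H_0+V$ is self-adjoint \cite{ITTZ}. It is $O(N^{-2})$ for the symmetric product and a class of smooth potentials \cite{IT}, and Ye and Zhou \cite{YZ} obtain second order for traces with a class of $C^2$ potentials in one dimension. The coefficient of $N^{-2}$ is familiar from expansions for smooth potentials \cite{TI,Pre}. Less is known for complex $\beta$. The bounds of Cachia and Zagrebnov \cite{CZ} for non-self-adjoint generators assume relative boundedness and are at best of first order. A real estimate can also be continued by the two-constants theorem, but this turns $N^{-a}$ into $N^{-\theta a}$ with $\theta<1$.

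We show that nothing need be lost. If $Z_N$ is the lattice partition function and $Z$ the exact one, then
\[
|Z_N(\beta)-Z(\beta)|\le 3e^{5|\im\beta|/\re\beta}\,\big[Z_M(\re\beta)-Z(\re\beta)\big],\qquad N\ge 2M,
\]
whenever $Z_M(\re\beta)$ is finite. The constant depends on neither the potential nor the dimension. We extend this comparison to bounded observables, solve the problem of polynomial observables, and determine the order of the error from the smoothness of $V$. The facts on singular values and Schatten norms used below can be found in \cite{Simon}, and those on analytic functions in \cite{Tit}.

\section{Notations and Definitions}\label{sec:def}

We work on $L^2(\Rn)$ with $\hbar=m=1$, identify functions with multiplication operators, and write $\jp{x}=(1+|x|^2)^{1/2}$. Singular values in decreasing order are denoted by $s_k$ and Schatten norms by $\|\cdot\|_p$. Let $H_0=-\frac12\nabla^2$, so that $e^{-zH_0}$ is convolution with $P_z(x)=(2\pi z)^{-n/2}e^{-|x|^2/2z}$. The potential $V\ge0$ is in $L^1_{\rm loc}$, and $H$ is the form sum of $H_0$ and $V$. Adding a constant $c$ to $V$ multiplies all traces by $e^{-\beta c}$, so potentials bounded from below are covered as well.

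For $\re\beta>0$ put $Z^A(\beta)=\tr(Ae^{-\beta H})$ and
\begin{equation}\label{e:lat}
Z_N^A(\beta)=\int dx_1\cdots dx_N\,A(x_N)\prod_{k=1}^N P_{\beta/N}(x_k-x_{k-1})\,e^{-\beta V(x_k)/N},\qquad x_0=x_N .
\end{equation}
The lattice error is $\Delta_N^A=Z_N^A-Z^A$. We omit $A$ when $A=1$, and write $Z_N(\beta;W)$ and $\Delta_N(\beta;W)$ when the potential is $W$. Define also
\[
S(z)=e^{-zH_0/2}e^{-zV/2},\qquad T(z)=S(\bar z)^*S(z)=e^{-zV/2}e^{-zH_0}e^{-zV/2}.
\]
The operators $S(z)$ and $S(\re z)$ differ by unitary factors, so they have the same singular values.

Multiplying $S$ on the right by the indicator of a ball makes it Hilbert--Schmidt. Letting the ball grow, we find $Z_N(t)=\|S(t/N)\|_{2N}^{2N}\in(0,\infty]$ for $t>0$. Next,
\begin{equation}\label{e:mod}
|P_z|=\kappa^{n/2}P_{\kappa^2\re z},\qquad \kappa=|z|/\re z\ge1,
\end{equation}
and lengthening the free step only multiplies $S$ by a contraction. Hence for bounded $A$ the modulus of the integrand in (\ref{e:lat}) has integral at most $\kappa^{nN/2}\|A\|_\infty Z_N(\re\beta)$. When this is finite, the same truncation and H\"older's inequality give
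\begin{equation}\label{e:trace}
Z_N^A(\beta)=\tr\big(A\,T(\beta/N)^N\big),\qquad \|T(\beta/N)^N\|_1\le Z_N(\re\beta).
\end{equation}

Our basic hypothesis is that $Z_M(t)<\infty$ for some $M$. It is evidently necessary for the lattice integrals to converge at $t$, and the condition of \cite{Luk} is the case $M=1$. It makes $S(t/M)$ compact. Then $1_{[0,L]}(H_0)1_{[0,L]}(V)$ is compact for all $L$, and so are $(1+H_0)^{-1}(1+V)^{-1}$ and all $S(a)$, $a>0$. Since $T(a)$ is an injective positive contraction, $T(a)=e^{-aH_a}$ for an operator $H_a\ge0$ with eigenvalues $E_1(a)\le E_2(a)\le\cdots$. We use three known results.
\begin{enumerate}
\item[(i)] The inequalities of Horn and Weyl \cite{Simon}: $\prod_{k\le m}s_k(XY)\le\prod_{k\le m}s_k(X)s_k(Y)$. Moreover, if two decreasing non-negative sequences satisfy $\prod_{k\le j}a_k\le\prod_{k\le j}b_k$ for all $j\le m$, then $\sum_{k\le m}a_k^p\le\sum_{k\le m}b_k^p$ for $p>0$.
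\item[(ii)] Araki's inequality \cite{Araki}: $\prod_{k\le m}s_k(X^\theta Y^\theta)\le\prod_{k\le m}s_k(XY)^\theta$ for bounded $X,Y\ge0$ and $0<\theta\le1$.
\item[(iii)] A theorem of Neidhardt and Zagrebnov \cite{NZ}: if $(1+H_0)^{-1}(1+V)^{-1}$ is compact, then $T(t/N)^N\to e^{-tH}$ in operator norm for every $t>0$.
\end{enumerate}
By (iii), $H$ has discrete spectrum and $E_k(t/N)$ tends to its $k$th eigenvalue, which we call $E_k(0)$. Together with (ii) this shows that
\begin{equation}\label{e:mono}
\Sigma_m(a):=\sum_{k\le m}E_k(a)\quad\text{is non-increasing in }a\ge0 .
\end{equation}

For unbounded observables and explicit rates we need mild confinement:
\begin{equation}\label{e:G}
\text{there is }\varepsilon>0\text{ such that}\quad \sup_x\,\jp{x}^\varepsilon\int_{|y-x|\le1}e^{-tV(y)}dy<\infty\quad\text{for all }t>0 .
\end{equation}
This holds if $\int\jp{x}^\varepsilon e^{-tV}<\infty$ for all $t>0$, and in particular if $V$ grows at least like a positive power of $|x|$. It also holds, with $\varepsilon=1$, for $V=x_1^2x_2^2$ on $\mathbb R^2$, although then $\int e^{-tV}=\infty$.

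Finally, for $0\le\alpha\le1$ let $\cB^\alpha$ be the class of functions $W$ such that, for some $r\ge0$ and $C$,
\begin{equation}\label{e:besov}
\int|W(x+h)-W(x)|^2\jp{x}^{-r}dx\le C|h|^{2\alpha},\qquad |h|\le1 .
\end{equation}
All polynomially bounded measurable functions are in $\cB^0$. The indicator of a ball and, for $n=3$, the Coulomb potential $|x|^{-1}$ are in $\cB^{1/2}$. The class $\cB^1$ consists of the $W\in H^1_{\rm loc}$ with $\int|\nabla W|^2\jp{x}^{-r}dx<\infty$ for some $r$.

\section{Three Lattice Theorems}

The first theorem compares complex with real temperatures, the second treats observables, and the third gives the rates. The lemmas are proved in Section \ref{sec:lem}. The first of them collects essentially known consequences of (i)--(iii), and the second is a form of the Borel--Carath\'eodory inequality.

\begin{lemma}\label{l:lev}
Let $Z_M(t)<\infty$ and $\zeta_a(\beta)=\sum_k e^{-\beta E_k(a)}$. Then $\zeta_a(t)$ is non-decreasing in $a\in[0,t/M]$, and for these $a$ and $\re\beta\ge t$,
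\begin{equation}\label{e:zeta}
|\zeta_a(\beta)-Z(\beta)|\le\frac{|\beta|^2}{t^2}\,\big[\zeta_a(t)-Z(t)\big].
\end{equation}
Moreover $T(t/N)^N\to e^{-tH}$ in trace norm, and for bounded $A$ we have $Z_N^A\to Z^A$ locally uniformly on $\re\beta>t$.
\end{lemma}

\begin{lemma}\label{l:strip}
Let $g$ be analytic on the strip $0<\re w<3t/4$, with $\re g\le\delta$ and $g(t/2)=0$. Then $|g(w)|\le(e^{5|\im w|/t}-1)\,\delta$ on the line $\re w=t/2$.
\end{lemma}

\begin{theorem}\label{t:main}
Let $\re\beta=t>0$ and $Z_M(t)<\infty$. Then for all $N\ge2M$,
\begin{equation}\label{e:main}
|Z_N(\beta)-Z(\beta)|\le3e^{5|\im\beta|/t}\,\big[Z_M(t)-Z(t)\big].
\end{equation}
\end{theorem}

\begin{proof}
We compare the complex lattice with the self-adjoint operator $K=H_{t/N}$. Let $\mu_k=E_k(t/N)$ be its eigenvalues and $\{\psi_k\}$ a corresponding orthonormal basis. Put $\nu_k=E_k(t/M)$ and
\[
b=\tfrac34t,\qquad \vartheta=|\im\beta|/t,\qquad \Lambda=e^{5\vartheta/2}-1,\qquad d=Z_M(t)-Z_N(t)\ge0 .
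\]

First we cut the lattice in half. In the polar decomposition $S(t/N)=Ue^{-tK/2N}$ the factor $U$ is unitary, because $S(t/N)$ is injective and has dense range. For $\re w>0$ and $z=2w/N$ define
\[
F(w)=T(z)^{N/2}\quad(N\text{ even}),\qquad F(w)=U^*S(z)\,T(z)^{(N-1)/2}\quad(N\text{ odd}).
\]
Then $F$ is analytic, $F(t/2)=e^{-tK/2}$ and $F(\bar w)^*F(w)=T(z)^N$. Apart from a unitary, $F(w)$ is a product of $N$ factors, each with the singular values of $S(\re z)$. By (i),
\begin{equation}\label{e:F}
\prod_{k\le m}s_k(F(w))\le\exp\big[-\re w\;\Sigma_m(2\re w/N)\big]\quad\text{for all }m.
\end{equation}

Next we remove the phases from the diagonal elements of $F$. Let
\[
u_k(w)=e^{w\mu_k}\jp{\psi_k,F(w)\psi_k}-1,\qquad g_m(w)=\sum_{k\le m}e^{-b\mu_k}u_k(w).
\]
Then $g_m(t/2)=0$ and
\[
g_m(w)=\tr(F(w)Q)-\sum_{k\le m}e^{-b\mu_k},\qquad Q=\sum_{k\le m}e^{-(b-w)\mu_k}|\psi_k\rangle\langle\psi_k| .
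\]
For $0<\re w<b$ we have $2\re w/N\le t/M$, and $s_k(Q)=e^{-(b-\re w)\mu_k}$ for $k\le m$. So (i), (\ref{e:F}) and (\ref{e:mono}) give, for $j\le m$,
\[
\prod_{k\le j}s_k(F(w)Q)\le\prod_{k\le j}e^{-\nu_k\re w-(b-\re w)\mu_k}\le\prod_{k\le j}e^{-b\nu_k}.
\]
Since $Q$ has rank $m$, it follows that $\|F(w)Q\|_1\le\sum_{k\le m}e^{-b\nu_k}$. Thus on the whole strip
\[
\re g_m(w)\le\delta_m:=\sum_{k\le m}\big(e^{-b\nu_k}-e^{-b\mu_k}\big).
\]
From now on $w$ is $\beta/2$ or $\bar\beta/2$. Lemma \ref{l:strip} gives $|g_m(w)|\le\Lambda\delta_m$.

We now change the weights. Let $\re\gamma=t$, $c_k=e^{-(\gamma-b)\mu_k}$ and $q=4|\gamma-b|/t\ge1$. Integrating the derivative of $e^{-(\gamma-b)E}$ from $\mu_k$ to $\mu_{k+1}$ shows that $|c_k-c_{k+1}|\le q(|c_k|-|c_{k+1}|)$. Summing by parts, estimating, and summing back, we get
\begin{align*}
\Big|\sum_{k\le m}e^{-\gamma\mu_k}u_k\Big|
&=\Big|\sum_{k<m}(c_k-c_{k+1})g_k+c_mg_m\Big|
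\le q\Lambda\Big[\sum_{k<m}(|c_k|-|c_{k+1}|)\delta_k+|c_m|\delta_m\Big]\\
&=q\Lambda\sum_{k\le m}e^{-t\mu_k/4}\big(e^{-b\nu_k}-e^{-b\mu_k}\big)
\le\tfrac34q\Lambda\sum_{k\le m}\big(e^{-t\nu_k}-e^{-t\mu_k}\big).
\end{align*}
The last step uses $e^{-t\mu/4}e^{-3t\nu/4}\le\frac14e^{-t\mu}+\frac34e^{-t\nu}$.

By (\ref{e:F}) and (i), $\|F(w)\|_2^2\le Z_N(t)=\|e^{-wK}\|_2^2$. Hence $D(w)=F(w)-e^{-wK}$ is Hilbert--Schmidt, and as $m\to\infty$ the sum on the left tends to $\tr(e^{-(\gamma-w)K}D(w))$. The choices $\gamma=t$ and $\gamma=2w$ give
\begin{equation}\label{e:cross}
|\tr(e^{-\bar wK}D(w))|\le\tfrac34\Lambda d,\qquad |\tr(e^{-wK}D(w))|\le(\tfrac34+3\vartheta)\Lambda d .
\end{equation}
Expanding the square in $\|e^{-wK}+D(w)\|_2^2\le\|e^{-wK}\|_2^2$ and using the first bound, we find $\|D(w)\|_2^2\le\frac32\Lambda d$. With $w=\beta/2$,
\[
Z_N(\beta)-\tr e^{-\beta K}=\tr(e^{-wK}D(w))+\overline{\tr(e^{-\bar wK}D(\bar w))}+\tr(D(\bar w)^*D(w)).
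\]
By the second bound in (\ref{e:cross}), at $w$ and at $\bar w$, and the Schwarz inequality, this has modulus at most $(3+6\vartheta)\Lambda d$. Adding (\ref{e:zeta}) with $a=t/N$ yields
\[
|\Delta_N(\beta)|\le3(1+2\vartheta)(e^{5\vartheta/2}-1)\big[Z_M(t)-Z_N(t)\big]+(1+\vartheta^2)\big[Z_N(t)-Z(t)\big].
\]
Both brackets are non-negative and both coefficients are at most $3e^{5\vartheta}$.
\end{proof}

No special property of the Laplacian was used. If $Z_N$ is defined by the trace in (\ref{e:trace}), then (\ref{e:main}) holds for any two self-adjoint operators which are bounded from below and have a densely defined form sum. In particular it holds for Hermitian matrices of any size.

We turn to observables. The density of a positive trace-class operator $\rho$ is the function $\rho(x)$ with $\tr(A\rho)=\int A(x)\rho(x)dx$ for all bounded $A$. Let $\rho_t$ be the density of $e^{-tH}$. The density $\rho_{L,\sigma}(x)$ of $T(\sigma)^L$ is the integral (\ref{e:lat}) for $Z_L(L\sigma)$ with $x_L=x$ held fixed. The next lemma iterates the argument of Symanzik \cite{Sym} that was adapted to the lattice in \cite{Luk}.

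\begin{lemma}\label{l:decay}
Assume (\ref{e:G}). For each $p>0$ there is $L_p$, depending only on $p$ and $\varepsilon$, such that
\[
\rho_{L,\sigma}(x)\le C(p,t_0,t_1)\,\jp{x}^{-p}\qquad\text{whenever }L\ge L_p\text{ and }0<t_0\le L\sigma\le t_1 .
\]
\end{lemma}

Taking $p>n$, we see that (\ref{e:G}) implies the basic hypothesis at every $t$. By Lemma \ref{l:lev}, $\rho_{N,t/N}\to\rho_t$ in $L^1$, so $\rho_t$ obeys the same bounds.

\begin{theorem}\label{t:obs}
{\rm(a)} Assume (\ref{e:G}), and let $A$ be measurable with $|A|\le C\jp{x}^q$ for some $q\ge0$. Then $Ae^{-\beta H}$ is trace-class, (\ref{e:lat}) converges absolutely for large $N$, and $Z_N^A\to Z^A$ locally uniformly on $\re\beta>0$.

{\rm(b)} Let $0<t<\re\beta$. There are constants $c$ and $C$, depending only on $t$ and $\beta$, such that for every $V$ with $Z_M(t)<\infty$, every measurable $A$ with $0\le A\le1$ and all $N\ge cM$,
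\[
|\Delta_N^A(\beta)|\le C\big[\Delta_M(t;V)+\Delta_M(t;V+A)\big].
\]
\end{theorem}

\begin{proof}
Every compact subset of a half-plane $\re z>t_0$ lies in a disc whose diameter is a real interval $(t_0,t_1)$. Such a disc can be mapped conformally onto the strip $|\im\zeta|<1$ so that the diameter goes to the real axis.

(a) The decay of $\rho_t$ makes $Ae^{-\beta H/2}$ Hilbert--Schmidt, so $Ae^{-\beta H}$ is trace-class. By (\ref{e:mod}), the modulus of the weight in (\ref{e:lat}) is a multiple of a real-temperature weight for the potential $V/\kappa^2$. This potential satisfies (\ref{e:G}) with the same $\varepsilon$, so Lemma \ref{l:decay} gives absolute convergence.

Let $\{\chi_j\}_{j\ge0}$ be a uniformly Lipschitz partition of unity with $2^{j-1}\le\jp{x}\le2^{j+1}$ on the support of $\chi_j$. Then $Z_N^A=\sum_jZ_N^{A\chi_j}$, and likewise for $Z^A$. Fix a disc as above with $t_0>0$. By (\ref{e:trace}) and Lemma \ref{l:decay}, for every $p$ and large $N$ the function $|Z_N^{A\chi_j}|$ is at most $C2^{jq}$ on the disc and at most $C_p2^{-jp}$ on its diameter. Since $p$ is arbitrary, the three lines theorem shows that on compact subsets of the disc
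\begin{equation}\label{e:tail}
|Z_N^{A\chi_j}(\beta)|\le C_p'\,2^{-jp}\qquad\text{for all }p,\text{ all }j\text{ and all }N\ge N_p .
\end{equation}
Each term converges by Lemma \ref{l:lev}, and (\ref{e:tail}) allows us to sum over $j$.

(b) Let $\Omega$ be a disc with diameter $(t,t_1)$ which contains $\beta$. Take $c=2t_1/t+2$, and denote the bracket in the claim by $\mathcal E$. If $\tau\in(t,t_1)$ and $L\ge t_1M/t$, then Lemma \ref{l:lev} gives
\begin{equation}\label{e:red}
\Delta_L(\tau;V)+\Delta_L(\tau;V+A)\le(t_1/t)^2\mathcal E .
\end{equation}
We use the following identity of Ye and Zhou \cite{YZ}. On a periodic lattice of $2L$ sites let $d\Pi=\prod_kP_{\tau/2L}(x_k-x_{k-1})dx_k$ and $\Phi_e[W]=\exp(-\frac{\tau}{2L}\sum_{k\text{ even}}W(x_k))$, and define $\Phi_o[W]$ with the odd sites. Both $\Phi_e^2$ and $\Phi_o^2$ have integral $Z_L$, and $\Phi_e\Phi_o$ has integral $Z_{2L}$. Thus
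\begin{equation}\label{e:YZ}
Z_L(\tau;W)-Z_{2L}(\tau;W)=\frac12\int G[W]^2\,d\Pi,\qquad G=\Phi_e-\Phi_o .
\end{equation}
Write $\Phi_e[A]=e^{-a_e}$ and $\Phi_o[A]=e^{-a_o}$, where $a_e,a_o\in[0,\tau/2]$. For complex $\lambda$,
\[
G[V+\lambda A]=e^{-\lambda a_e}G[V]+\Phi_o[V]\,\big(e^{-\lambda a_e}-e^{-\lambda a_o}\big).
\]
If $|\lambda|<1$, the last difference has modulus at most $e^\tau|e^{-a_e}-e^{-a_o}|$. Using the same formula with $\lambda=1$, we obtain
\[
|G[V+\lambda A]|\le2e^\tau\big(|G[V]|+|G[V+A]|\big).
\]
Insert this in (\ref{e:YZ}), sum over $L,2L,\dots,2^{j-1}L$, and apply (\ref{e:red}). The result is
\begin{equation}\label{e:lam}
|Z_L(\tau;V+\lambda A)-Z_{2^jL}(\tau;V+\lambda A)|\le C\mathcal E,\qquad |\lambda|<1,\quad j\ge1 .
\end{equation}

For fixed $N$ and $j$, the function
\[
g(z,\lambda)=Z_N(z;V+\lambda A)-Z_{2^jN}(z;V+\lambda A)
\]
is bounded and analytic on $\Omega\times\{|\lambda|<1\}$, by (\ref{e:mod}) and Morera's theorem. If $z$ is real, then $|g|\le C\mathcal E$ by (\ref{e:lam}). If $\lambda$ is real, (\ref{e:lam}) gives $\Delta_{\lfloor N/2\rfloor}(\re z;V+\lambda A)\le C\mathcal E$, and Theorem \ref{t:main} again gives $|g|\le C\mathcal E$. The constants do not depend on $N$ or $j$.

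We conclude with the standard argument for functions bounded on a cross. Map both discs onto the strip, call the resulting function $\tilde g$, and let $\phi(\eta)=\sup_{\xi\in\mathbb R^2}|\tilde g(\xi+i\eta)|$. The three lines theorem, applied to $\omega\mapsto\tilde g(\xi+i\eta+\omega(\eta'-\eta))$ for $0\le\im\omega\le1$, shows that $\log\phi$ is convex on $(-1,1)^2$. We have $\phi\le C\mathcal E$ on both axes, and hence for $|\eta_1|+|\eta_2|<1$. So $|g(\beta,\lambda)|\le C\mathcal E$ on a disc $|\lambda|\le\lambda_0$, where $\lambda_0>0$ depends only on $t$ and $\beta$. By the cyclic symmetry of (\ref{e:lat}),
\[
\partial_\lambda g(\beta,0)=-\beta\,\big[Z_N^A(\beta)-Z_{2^jN}^A(\beta)\big].
\]
Cauchy's estimate and the limit $j\to\infty$ complete the proof.
\end{proof}

It remains to estimate the error at a real temperature. Given $t$ and $N$, put $\sigma=t/2N$ and $u=e^{-\sigma V/2}$. Let $B$ and $J$ be the integral operators with kernels
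\[
B(x,y)=P_\sigma(x-y)\,(u(x)-u(y))^2,\qquad J(x,y)=P_\sigma(x-y)\,(u(y)^2-u(x)^2).
\]

\begin{lemma}\label{l:double}
If $N\ge3$ and $T(2\sigma)^{N-2}$ is trace-class, then
\begin{align*}
N\tr\big(B\,T(\sigma)^{2N-1}\big)&\le Z_N(t)-Z_{2N}(t)\\
&\le N\tr\big(B\,T(2\sigma)^{N-1/2}\big)+4N\big\|J\,T(2\sigma)^{N/2-1}\big\|_2^2 .
\end{align*}
The upper bound is at most $17N\int\Gamma(x)\rho_{N-2,2\sigma}(x)dx$, where $\Gamma(x)=\int B(x,y)dy$.
\end{lemma}

\begin{lemma}\label{l:limit}
If (\ref{e:G}) holds and $V\in\cB^1$, then the lower and the upper bound displayed in Lemma \ref{l:double}, multiplied by $N^2$, both converge to $\frac{t^3}{32}\int|\nabla V|^2\rho_t\,dx$.
\end{lemma}

\begin{theorem}\label{t:rate}
Assume (\ref{e:G}), and let $\re\beta>0$ and $0\le\alpha\le1$.

{\rm(a)} If $V,A\in\cB^\alpha$ and $A$ is bounded, then $\Delta_N^A(\beta)=O(N^{-1-\alpha})$. If $A\in\cB^\alpha$ is only polynomially bounded, then $\Delta_N^A(\beta)=O(N^{-1-\alpha+\eta})$ for every $\eta>0$.

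{\rm(b)} If $V\in\cB^1$, then, locally uniformly in $\beta$,
\[
\lim_{N\to\infty}N^2\big[Z_N(\beta)-Z(\beta)\big]=\frac{\beta^3}{24}\tr\big(|\nabla V|\,e^{-\beta H}\,|\nabla V|\big).
\]

{\rm(c)} Conversely, let $V$ be locally bounded and $\Delta_N(t)=O(N^{-1-\alpha})$ for one real $t>0$. Then $\int_\Omega|V(x+h)-V(x)|^2dx=O(|h|^{2\alpha})$ as $h\to0$, for every ball $\Omega$. In particular, second order convergence forces $V\in H^1_{\rm loc}$.
\end{theorem}

\begin{proof}
(a) Dividing $h$ into steps of length at most one shows that the left side of (\ref{e:besov}) grows at most polynomially for $|h|>1$. Since $|u(x)-u(y)|\le\frac\sigma2|V(x)-V(y)|$, we get $\int\Gamma\jp{x}^{-r}dx\le C\sigma^{2+\alpha}$. Lemmas \ref{l:double} and \ref{l:decay} then give $Z_N(t)-Z_{2N}(t)\le CN^{-1-\alpha}$ for large $N$, locally uniformly in $t$. Summing over $N,2N,4N,\dots$ gives the same bound for $\Delta_N(t)$. By Theorem \ref{t:main} it holds for $|\Delta_N(\beta)|$, locally uniformly in $\beta$.

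If $0\le A\le1$, the real bound holds also for $V+A$. Its constant depends on $A$ only through (\ref{e:besov}), because $\rho_{L,\sigma}$ decreases when the potential increases. Theorem \ref{t:obs}(b), with $t=\frac12\re\beta$ and $M=\lfloor N/c\rfloor$, gives $\Delta_N^A(\beta)=O(N^{-1-\alpha})$. General bounded $A$ follow by linearity.

If $|A|\le C\jp{x}^q$, the functions $2^{-jq}A\chi_j$ are uniformly bounded and satisfy (\ref{e:besov}) with common constants. The bounded case and (\ref{e:tail}) give, for $0<\theta<1$ and large $N$,
\[
|\Delta_N^{A\chi_j}(\beta)|\le C\big(2^{jq}N^{-1-\alpha}\big)^{1-\theta}\,2^{-jp\theta}.
\]
Take $\theta$ small and $p>q/\theta$, and sum over $j$.

(b) Lemmas \ref{l:double} and \ref{l:limit} give the limit of $N^2[Z_N(t)-Z_{2N}(t)]$. Summing over $N,2N,4N,\dots$ multiplies it by $\sum_{j\ge0}4^{-j}=\frac43$, which proves the claim for real $\beta$. The right side is analytic, since $\int|\nabla V|^2\rho_t<\infty$ for all $t>0$. By the proof of (a), $N^2\Delta_N$ is bounded on compact subsets of the half-plane, so Vitali's theorem applies.

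(c) We use the lower bound in Lemma \ref{l:double}, in which both kernels are non-negative. The kernel of $T(\sigma)^{2N-1}$ is $P_{t-\sigma}(x-y)$ times the average, over Brownian bridges from $x$ to $y$, of the exponential of minus a trapezoidal sum for $V$. For $x,y$ in a fixed ball, keep only the bridges which stay in a fixed larger ball. As $V$ is bounded there, the kernel is at least a positive constant independent of $N$. Likewise $B(x,y)\ge c\,\sigma^{2-n/2}|V(x)-V(y)|^2$ for such $x,y$ with $|x-y|\le2\sqrt\sigma$.

Let $\Omega'$ be the ball $\Omega$ enlarged by one, and let $\omega(h)$ be the $L^2(\Omega')$ norm of $V(\cdot+h)-V$. It follows that the mean of $\omega^2$ over $|h|\le2\sqrt\sigma$ is at most $C\Delta_N(t)/(N\sigma^2)=O(\sigma^\alpha)$. For $|h|,|h'|\le\sqrt\sigma\le1$, the $L^2(\Omega)$ norm of $V(\cdot+h)-V$ is at most $\omega(h')+\omega(h-h')$. Average over $h'$ and choose $N$ so that $\sqrt\sigma$ is comparable to $|h|$.
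\end{proof}

For example, if $V$ is $|x|^2$ plus the indicator of a ball, then $\Delta_N(\beta)=O(N^{-3/2})$ on the whole half-plane. By (c), the exponent cannot be improved at any real $\beta$.

\section{Proofs of the Lemmas}\label{sec:lem}

\begin{proof}[Proof of Lemma \ref{l:lev}]
By (\ref{e:mono}), the function
\[
n_a(E)=\sum_k(E-E_k(a))_+=\max_{m\ge0}\,[mE-\Sigma_m(a)]
\]
is non-decreasing in $a$. Since the levels are non-negative,
\[
\zeta_a(\beta)=\beta^2\int_0^\infty e^{-\beta E}n_a(E)\,dE .
\]
This gives the monotonicity and (\ref{e:zeta}).

For $N\ge M$, at most $n_{t/M}(E+1)$ of the levels $E_k(t/N)$ lie below $E$. So $n_{t/N}\to n_0$ pointwise, and $Z_N(t)\to Z(t)$ by dominated convergence. For positive operators, convergence in norm and convergence of the traces imply convergence in trace norm \cite{Simon}. The same argument works at every real $\beta>t$. Finally, (\ref{e:trace}) gives $|Z_N^A(\beta)|\le\|A\|_\infty Z_M(t)$ for $t\le\re\beta\le Nt/M$, and Vitali's theorem applies as in \cite{Luk}.
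\end{proof}

\begin{proof}[Proof of Lemma \ref{l:strip}]
Map the strip onto the unit disc, sending $t/2$ to $0$ and $w$ to a point of modulus $r$. The Borel--Carath\'eodory inequality gives
\[
|g(w)|\le\frac{2r}{1-r}\,\delta=(e^\ell-1)\,\delta,
\]
where $\ell=\log\frac{1+r}{1-r}$ is the hyperbolic distance from $t/2$ to $w$. The hyperbolic metric of the strip of width $b=3t/4$ is $\pi|dw|/[b\sin(\pi\re w/b)]$. Measuring the vertical segment, we get $\ell\le8\pi|\im w|/(3\sqrt3\,t)\le5|\im w|/t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:decay}]
Choose an integer $m\ge p/\varepsilon$, and let $L_p=2m+1$ and $\ell=\lfloor L/(2m+1)\rfloor$. Then $\ell\sigma\ge t':=t_0/(4m+2)$. Keep the potential only on the blocks $I_i=\{(2i-1)\ell+1,\dots,2i\ell\}$, $i=1,\dots,m$. On each block, by convexity,
\[
\exp\Big[-\sigma\sum_{k\in I_i}V(x_k)\Big]\le\frac1\ell\sum_{k\in I_i}e^{-t'V(x_k)} .
\]
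By the semigroup property, $\rho_{L,\sigma}(x)$ is therefore bounded by an average of integrals
\[
\int\prod_{i=0}^mP_{\tau_i}(y_{i+1}-y_i)\prod_{i=1}^me^{-t'V(y_i)}dy_i,\qquad y_0=y_{m+1}=x,
\]
with $\tau_i\ge t'$ and $\sum\tau_i\le t_1$. The Schwarz inequality gives $|y_j-x|^2\le t_1\sum_i|y_{i+1}-y_i|^2/\tau_i$ for each $j$. Hence
\[
\rho_{L,\sigma}(x)\le(2\pi t')^{-(m+1)n/2}\Big[\int e^{-|y-x|^2/2mt_1}e^{-t'V(y)}dy\Big]^m .
\]
Cover $\Rn$ by a lattice of unit balls, and use (\ref{e:G}) and $\jp{x}\le(1+|x-y|)\jp{y}$. This bounds the bracket by $C\jp{x}^{-\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:double}]
Write $X=e^{-\sigma H_0}$, $S=S(2\sigma)=Xu^2$ and $T=T(\sigma)=uXu$. Then
\[
B=S+S^*-2T,\qquad J=S-S^*,\qquad Z_N(t)=\|S\|_{2N}^{2N},\qquad Z_{2N}(t)=\tr T^{2N}.
\]
The inequalities of H\"older and Young give
\[
2N\re\tr(ST^{2N-1})\le Z_N(t)+(2N-1)Z_{2N}(t),
\]
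which is the lower bound.

For the upper bound let $\{\psi_k\}$ be an orthonormal eigenbasis of $S^*S=T(2\sigma)$. Define unit vectors $\phi_k$ by $S\psi_k=s_k\phi_k$, where $0<s_k\le1$, so that $S^*\phi_k=s_k\psi_k$. Then
\[
s_k-\jp{\psi_k,T\psi_k}=\tfrac12s_k\|\phi_k-\psi_k\|^2+\tfrac12\jp{\psi_k,B\psi_k}.
\]
By Jensen's inequality, $Z_{2N}(t)\ge\sum_k\jp{\psi_k,T\psi_k}^{2N}$. Bounding $x^{2N}$ from below by its tangent at $s_k$, we get
\[
Z_N(t)-Z_{2N}(t)\le N\sum_ks_k^{2N-1}\jp{\psi_k,B\psi_k}+N\sum_ks_k^{2N}\|\phi_k-\psi_k\|^2 .
\]
Now $(s_k+S^*)(\phi_k-\psi_k)=J\psi_k$. For $0<s\le1$ the operator
\[
(s+S^*)^{-1}=s^{-1}\big[1-u(s+T)^{-1}uX\big]
\]
has norm at most $2s^{-2}$, because $T\ge0$. Thus $\|\phi_k-\psi_k\|^2\le4s_k^{-4}\|J\psi_k\|^2$, which gives the upper bound.

Finally, the Schwarz inequality, $\int P_\sigma=1$ and $0\le u\le1$ give $|\jp{f,Bf}|\le\jp{f,\Gamma f}$ and $\|Jf\|^2\le4\jp{f,\Gamma f}$. Since $T(2\sigma)^{N-1/2}\le T(2\sigma)^{N-2}$, the last statement follows.
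\end{proof}

\begin{proof}[Proof of Lemma \ref{l:limit}]
Let $R$ be any of $T(\sigma)^{N-1/2}$, $T(2\sigma)^{N/2-1/4}$ and $T(2\sigma)^{N/2-1}$. Since $N^3\sigma^3=t^3/8$, it suffices to show that
\begin{equation}\label{e:goal}
\sigma^{-3}\tr(BR^2)\to\frac14\int|\nabla V|^2\rho_t\,dx,\qquad \sigma^{-3}\|JR\|_2^2\to0 .
\end{equation}
In each case $R=(e^{-tH_a})^{\theta_N}$, with $a=t/N$ or $t/2N$ and $\theta_N\to\frac12$. So $R\to e^{-tH/2}$ in norm by (iii). The trace norms are bounded for large $N$ by Lemmas \ref{l:lev} and \ref{l:decay}, so the convergence holds also in Hilbert--Schmidt norm.

Thus the functions $k_N(x)=R(x,\cdot)$ converge in $L^2(\Rn;L^2)$ to a function $k$ with $\|k(x)\|^2=\rho_t(x)$. Fix $r$ with $\int|\nabla V|^2\jp{x}^{-r}dx<\infty$. The density of $R^2$ is $\|k_N(x)\|^2$, and it is at most $\rho_{2N-1,\sigma}$ or $\rho_{N-2,2\sigma}$. Hence $\|k_N(x)\|^2\le C\jp{x}^{-r}$ for large $N$.

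Put $x'=x+\sqrt\sigma\,\xi$, $d\Pi=dx\,P_1(\xi)d\xi$ and $w=(\jp{\xi}/\jp{x})^{r/2}$. For $j=1,2$ let
\[
v_j=\sigma^{-3/2}\big[u(x')^j-u(x)^j\big]=-\frac j2\int_0^1\xi\cdot(u^j\nabla V)(x+\theta\sqrt\sigma\,\xi)\,d\theta .
\]
In $L^2(\jp{x}^{-r}dx)$ we have $u^j\nabla V\to\nabla V$, and translations of this space are strongly continuous with polynomially bounded norms. Therefore $wv_j\to-\frac j2w\,\xi\cdot\nabla V(x)$ in $L^2(\Pi)$. The functions $k_N(x)/w$ and $k_N(x')/w$ are uniformly bounded and converge locally in measure to $k(x)/w$. Consequently both $v_jk_N(x)$ and $v_jk_N(x')$ converge to $-\frac j2(\xi\cdot\nabla V(x))\,k(x)$ in $L^2(\Pi;L^2)$. Now (\ref{e:goal}) follows from
\begin{align*}
\sigma^{-3}\tr(BR^2)&=\int d\Pi\,\jp{v_1k_N(x),v_1k_N(x')},\\
\sigma^{-3}\|JR\|_2^2&=\int dx\,\Big\|\int d\xi\,P_1(\xi)\,v_2k_N(x')\Big\|^2,
\end{align*}
because under $P_1$ the vector $\xi$ has unit covariance and mean zero.
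\end{proof}

\section{Discussion}

The central result is Theorem \ref{t:main}. Every error bound for the lattice partition function at real temperatures holds, with the same order in $N$, at complex ones. Theorem \ref{t:obs}(a) proves the convergence for polynomial observables which was expected in \cite{Luk}, under a hypothesis weaker than the moment condition used there for real temperatures. Theorem \ref{t:rate} shows that the order of the error is set by the $L^2$ smoothness of the potential. One Sobolev derivative suffices for second order, and for locally bounded potentials it is locally necessary.

Some questions remain. The exponential growth of the constant in (\ref{e:main}) comes from the geometry of the strip, and we do not claim that it is optimal. For $V\in\cB^\alpha$ satisfying (\ref{e:G}) and fixed $t=\re\beta$, it gives uniform convergence for $|\im\beta|\le c\log N$ whenever $c<(1+\alpha)t/5$, but it says nothing on the imaginary axis. For unbounded observables our rate falls short of the one for bounded observables by an arbitrarily small power of $N$. Finally, the converse in Theorem \ref{t:rate}(c) requires a locally bounded potential. Lemma \ref{l:double} remains valid for strongly repulsive singularities, but to use it there one would need to know how fast the lattice kernels vanish near the singular set.

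\begin{thebibliography}{99}
\bibitem{Luk} J.~Lukkarinen, \emph{Lattice approximation of quantum statistical traces at a complex temperature}, arXiv:hep-th/9710117.
\bibitem{Hiai} F.~Hiai, \emph{Trace norm convergence of exponential product formula}, Lett. Math. Phys. \textbf{33}, 147 (1995).
\bibitem{NZ} H.~Neidhardt and V.~A.~Zagrebnov, \emph{Trotter--Kato product formula and operator-norm convergence}, Commun. Math. Phys. \textbf{205}, 129 (1999).
\bibitem{NZ2} H.~Neidhardt and V.~A.~Zagrebnov, \emph{Trotter--Kato product formula and symmetrically normed ideals}, J. Funct. Anal. \textbf{167}, 113 (1999).
\bibitem{ITTZ} T.~Ichinose, Hideo Tamura, Hiroshi Tamura and V.~A.~Zagrebnov, Commun. Math. Phys. \textbf{221}, 499 (2001).
\bibitem{IT} T.~Ichinose and H.~Tamura, Commun. Partial Differ. Equ. \textbf{29}, 1905 (2004); see also their review, arXiv:0905.3458.
\bibitem{YZ} X.~Ye and Z.~Zhou, \emph{Optimal convergence rate of Lie--Trotter approximation for quantum thermal averages}, arXiv:2309.05188.
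\bibitem{TI} M.~Takahashi and M.~Imada, J. Phys. Soc. Jpn. \textbf{53}, 3765 (1984).
\bibitem{Pre} C.~Predescu, \emph{Upon the existence of short-time approximations of any polynomial order for the computation of density matrices by path integral methods}, arXiv:math-ph/0306012, Appendix B.
\bibitem{CZ} V.~Cachia and V.~A.~Zagrebnov, J. Operator Theory \textbf{46}, 199 (2001); J. London Math. Soc. \textbf{64}, 436 (2001).
\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, 2005).
\bibitem{Tit} E.~C.~Titchmarsh, \emph{The Theory of Functions}, 2nd ed. (Oxford University Press, 1939).
\bibitem{Araki} H.~Araki, \emph{On an inequality of Lieb and Thirring}, Lett. Math. Phys. \textbf{19}, 167 (1990).
\bibitem{Sym} K.~Symanzik, J. Math. Phys. \textbf{6}, 1155 (1965).
\end{thebibliography}

\end{document}
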